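\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\gr}{\mathbf{Gr}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\mathcal{E}_p}
\newcommand{\anp}{\mathscr{A}_{n,p}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\jac}{\mathscr{J}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\cof}{cof}

\title[A short proof of the minimality of the hedgehog]{A short proof that the hedgehog uniquely minimises every $p$-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
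\keywords{Minimising $p$-harmonic map; hedgehog; Jacobian; uncrossing}
\subjclass[2020]{58E20, 49Q20}

\begin{document}

\begin{abstract}
We give a short proof of a recent theorem of S.~Li: for $n\geq2$ and $1<p<n$, the map $x/|x|$ is the only minimiser of $\int_{\B^n}|\na u|^p\,\dd x$ among $\sph^{n-1}$-valued maps with identity trace. The main step concerns Sobolev maps $\R^{k+1}\to\sph^k$ that equal $x/|x|$ outside a ball. However many singularities such a map has, there is a point such that almost every sphere about it has an image of area at least that of $\sph^k$, counted with multiplicity. This fact gives both minimality and uniqueness, for all exponents at once, including $p=1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$ and $1\leq p<n$. We study the $p$-energy
\[
\ep[u]:=\int_{\B^n}|\na u|^p\,\dd x
\]
on the class
\[
\anp:=\Big\{u\in W^{1,p}(\B^n;\sph^{n-1}):\ u(x)=x\text{ on }\p\B^n\text{ in the sense of trace}\Big\}.
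\]
The most symmetric member of this class is the hedgehog $u_0(x):=x/|x|$, for which
\begin{equation}\label{eq:hedgehog}
\ep[u_0]=(n-1)^{p/2}\int_{\B^n}|x|^{-p}\,\dd x.
\end{equation}

For $p=2$, the minimality of $u_0$ is due to J\"ager--Kaul~\cite{JK} when $n\geq7$, to Brezis--Coron--Lieb~\cite{BCL} when $n=3$, and to Lin~\cite{Lin} for all $n\geq3$. Coron--Gulliver~\cite{CG} settled all integer exponents; see also Avellaneda--Lin~\cite{AL}. Hardt--Lin--Wang~\cite{HLW} treated $p\in\,]n-1,n[$, and Hong~\cite{Hong00} and Wang~\cite{Wang} obtained a further range of exponents in high dimensions.

The other exponents were the subject of a question of Hardt~\cite[p.~29]{Hardt}. An answer proposed by Hong~\cite{Hong01} relied on a weighted inequality that Bourgoin~\cite{Bourgoin} showed to fail for some $n$ and $p$. The question was recently resolved by Li~\cite{Li}, who proved the following theorem for $p>1$. Our purpose is to give a simpler proof.

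\begin{theorem}\label{thm:main}
Let $n\geq2$ and $1\leq p<n$. Every $u\in\anp$ satisfies $\ep[u]\geq\ep[u_0]$, with equality only if $u=u_0$ almost everywhere.
\end{theorem}

Like Li, we use the scheme of Coron--Gulliver: with $k=\lfloor p\rfloor$, we project $u$ onto a random $(k+1)$-plane and slice the ball parallel to that plane. What remains is a sharp inequality for the Jacobian of a map $w:\R^{k+1}\to\sph^k$, and this is where the difficulty lies. In~\cite{Li} the inequality is obtained for $p\notin\mathbb Z$ from a density theorem and a process of growing and merging balls, and for $p\in\mathbb Z$ from a null Lagrangian. Uniqueness is then either quoted from~\cite{Wang} or proved in three cases, two of which use the regularity theory of minimisers.

We replace these arguments by one observation. If $w$ has a single singularity, of non-zero degree, then it maps every sphere about that point onto $\sph^k$, and Jensen's inequality on concentric spheres gives the sharp bound. It turns out that \emph{every} competitor has a point with the property needed here: almost every sphere about it has an image of area at least $\hau^k(\sph^k)$, counted with multiplicity. The resulting bound is strict unless the point is the origin, and this yields uniqueness in a few lines. No case distinction or regularity theory is needed, and no constant has to be evaluated.

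We find the point by uncrossing, a standard device from the theory of minimum cuts~\cite{GH}. Our Lemma~\ref{lem:cut} is a continuum relative of the theorem of Padberg--Rao~\cite{PR} on odd cuts; see also~\cite{GR}. The closest precedent for harmonic maps is in~\cite{BCL}, where a graph-theoretic result of Hamidoune--Las Vergnas~\cite{HLV} serves to reduce many singularities to one when $p=2$ and $n=3$. Minimum cuts are also used to remove dipoles in~\cite{Petrache,GPS}. The averaging over translations in Lemma~\ref{lem:pole} is the projection trick of Hardt--Lin~\cite{HL}, which appears in the appendix of~\cite{Li} as well. Sections~\ref{sec:average} and~\ref{sec:slicing} are a condensed form of the reduction in~\cite{CG} and~\cite[\S\S3--5]{Li}, with full proofs.

\medskip
\noindent
{\bf Organisation.} The Jacobian inequality is proved in \S\ref{sec:jacobian}. The average over subspaces is estimated in \S\ref{sec:average}, and the slices are described in \S\ref{sec:slicing}. Theorem~\ref{thm:main} is deduced in \S\ref{sec:conclusion}.

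\medskip
\noindent
{\bf Notation.} We put $\alpha_k:=\hau^k(\sph^k)$ and $\nu_a(x):=(x-a)/|x-a|$. The open ball of centre $a$ and radius $r$ is $\B_r(a)$, and $\B_r:=\B_r(0)$. The orthogonal projection onto a subspace $V$ is $\pi_V$. For a matrix $A$, we write $|A|$ for its Hilbert--Schmidt norm and $\cof A$ for its cofactor matrix. The $(i,l)$ entry of $\na u$ is $\p_lu^i$.

\section{$k$-Jacobian lower bound via concentric spheres}\label{sec:jacobian}

In this section $k\geq1$ is an integer and all balls lie in $\R^{k+1}$. Let $K(\zeta):=\zeta/|\zeta|^{k+1}$. To a Sobolev map $v:\R^{k+1}\to\R^{k+1}$ that is non-zero \emph{a.e.}\ we attach the vector field
\[
\jj[v]:=(\cof\na v)^\top K(v).
\]
For any orthonormal basis $(\nu,\tau_1,\dots,\tau_k)$, expansion of a determinant along its first column gives
\begin{equation}\label{eq:cramer}
|\jj[v]\cdot\nu|=\big|\det\big(K(v),\p_{\tau_1}v,\dots,\p_{\tau_k}v\big)\big|.
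\end{equation}
For sphere-valued $v$, this is the Jacobian of $v$ along $\nu^\perp$. For the hedgehog, $\jj[x/|x|]=x/|x|^{k+1}$.

\begin{proposition}\label{prop:jacobian}
Let $k\leq p<k+1$ and $0<\rho\leq1$. Suppose that $w\in W^{1,p}_\loc(\R^{k+1};\sph^k)$ equals $x/|x|$ outside $\B_\rho$. Then
\begin{equation}\label{eq:jacobian}
\int_{\B_\rho}|\jj[w]|^{p/k}\,\dd x\geq\int_{\B_\rho}|x|^{-p}\,\dd x.
\end{equation}
If equality holds, then \eqref{eq:jacobian} remains true with $|\jj[w]\cdot\nu_0|$ in place of $|\jj[w]|$.
\end{proposition}

Call $a\in\R^{k+1}$ a \emph{pole} of a field $\jj\in L^1_\loc(\R^{k+1};\R^{k+1})$ if
\begin{equation}\label{eq:pole}
\int_{\p\B_r(a)}|\jj\cdot\nu_a|\,\dd\hau^k\geq\alpha_k\qquad\text{for \emph{a.e.} }r>0.
\end{equation}
The proposition follows quickly once we know that $\jj[w]$ has a pole. We first find one for fields with finitely many integer charges, and then pass to the limit.

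\begin{lemma}\label{lem:cut}
Let $Z\subset\R^{k+1}$ be finite, and let $\jj\in L^1_\loc(\R^{k+1};\R^{k+1})$ satisfy
\[
\operatorname{div}\jj=\alpha_k\sum_{z\in Z}D_z\delta_z,\qquad D_z\in\mathbb Z,\qquad\sum_{z\in Z}D_z\neq0.
\]
Then some point of $Z$ is a pole of $\jj$.
\end{lemma}

\begin{proof}
For $S\subset Z$, put $D(S):=\sum_{z\in S}D_z$ and
\[
c(S):=\inf\Big\{\int|\jj\cdot\na\phi|\,\dd x:\ \phi\text{ Lipschitz with compact support},\ \phi|_Z=\mathbf 1_S\Big\}.
\]
Say that $S$ is \emph{cheap} if $c(S)<\alpha_k$. Every $\phi$ admissible for $S$ satisfies $-\int\jj\cdot\na\phi\,\dd x=\alpha_kD(S)$. Since $D(S)$ is an integer, \emph{every cheap set has $D(S)=0$}.

If $\phi$ and $\psi$ are admissible for $S$ and $T$, then $(\phi-\psi)_+$ and $(\psi-\phi)_+$ are admissible for $S\setminus T$ and $T\setminus S$. Moreover,
\[
|\jj\cdot\na(\phi-\psi)_+|+|\jj\cdot\na(\psi-\phi)_+|=|\jj\cdot\na(\phi-\psi)|\leq|\jj\cdot\na\phi|+|\jj\cdot\na\psi|\quad\text{\emph{a.e.}}
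\]
Hence $c(S\setminus T)+c(T\setminus S)\leq c(S)+c(T)$. In particular, \emph{if $S$ and $T$ are cheap, so is one of $S\setminus T$ and $T\setminus S$}.

Suppose that $Z$ is covered by cheap sets, and choose such a cover $S_1,\dots,S_N$ with $\sum_i\#S_i$ as small as possible. If two of its members met, we could replace one of them by a cheap difference and lower this sum. So the cover is a partition, and $D(Z)=\sum_iD(S_i)=0$, contrary to the hypothesis.

Thus some $a\in Z$ lies in no cheap set. Let $r>0$ be such that $\p\B_r(a)$ misses $Z$. For small $h>0$, the function $\min\{1,(r+h-|x-a|)_+/h\}$ is admissible for $Z\cap\B_r(a)$, a set that contains $a$. Therefore
\[
\frac1h\int_{\{r<|x-a|<r+h\}}|\jj\cdot\nu_a|\,\dd x\geq\alpha_k,
\]
and \eqref{eq:pole} follows on letting $h\searrow0$.
\end{proof}

\begin{lemma}\label{lem:pole}
If $w\in W^{1,k}_\loc(\R^{k+1};\sph^k)$ equals $x/|x|$ outside $\B_1$, then $\jj[w]$ has a pole.
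\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of fields that have a pole in $\overline\B_2$. Condition~\eqref{eq:pole} is equivalent to
\[
\int_{\{s<|x-a|<t\}}|\jj\cdot\nu_a|\,\dd x\geq\alpha_k(t-s)\qquad\text{for all }0<s<t.
\]
The left-hand side is continuous in $(a,\jj)\in\R^{k+1}\times L^1_\loc$. Hence $\mathcal P$ is closed in $L^1_\loc$.

Let $w_m\to w$ be mollifications, fine enough that $|w_m-x/|x||<1/2$ for $|x|\geq2$. By Sard's theorem, \emph{a.e.}\ $b\in\B_{1/2}$ is a regular value of every $w_m$. For such $b$, the map $w_m-b$ has finitely many zeros, all in $\B_2$, and their local degrees $D_z=\pm1$ add up to $1$. The field $\jj[w_m-b]$ is divergence-free away from the zeros, by Piola's identity. Near a zero $z$ it is $O(|x-z|^{-k})$, and its flux out of a small ball about $z$ is $\alpha_kD_z$, by Kronecker's formula for the degree. So Lemma~\ref{lem:cut} gives $\jj[w_m-b]\in\mathcal P$.

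Since $K$ is locally integrable, the map $\zeta\mapsto K(\zeta-\cdot\,)$ is bounded and continuous from $\overline\B_1$ to $L^1(\B_{1/2})$. Pointwise in $x$ we thus have
\begin{align*}
\int_{\B_{1/2}}\big|\jj[w_m-b]-\jj[w-b]\big|\,\dd b
&\leq C\,|\cof\na w_m-\cof\na w|\\
&\quad+|\cof\na w|\,\big\|K(w_m-\cdot\,)-K(w-\cdot\,)\big\|_{L^1(\B_{1/2})}.
\end{align*}
Both terms tend to $0$ in $L^1_\loc$: the first because $\na w_m\to\na w$ in $L^k_\loc$, and the second by dominated convergence. Along a subsequence, therefore, $\jj[w_m-b]\to\jj[w-b]$ in $L^1_\loc$ for \emph{a.e.}\ $b\in\B_{1/2}$. Hence $\jj[w-b]\in\mathcal P$ for \emph{a.e.}\ such $b$. Finally, $|w|=1$ implies that $K(w-b)\to K(w)$ uniformly as $b\to0$, so $\jj[w]\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jacobian}]
Let $a$ be a pole of $\jj:=\jj[w]$. For \emph{a.e.}\ $r$, the mean of $|\jj\cdot\nu_a|$ over $\p\B_r(a)$ is at least $r^{-k}$. By Jensen's inequality, the mean of $|\jj\cdot\nu_a|^{p/k}$ is at least $r^{-p}$. With $R:=\rho+|a|$, we obtain
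\begin{equation}\label{eq:chain}
\int_{\B_R(a)}|\jj|^{p/k}\,\dd x\geq\int_{\B_R(a)}|\jj\cdot\nu_a|^{p/k}\,\dd x\geq\int_{\B_R}|x|^{-p}\,\dd x\geq\int_{\B_R(a)}|x|^{-p}\,\dd x.
\end{equation}
The last inequality holds because $|x|^{-p}>R^{-p}$ on $\B_R\setminus\B_R(a)$, while $|x|^{-p}\leq R^{-p}$ on $\B_R(a)\setminus\B_R$, a set of the same volume. It is strict unless $a=0$.

Now $\B_\rho\subset\B_R(a)$, and $|\jj|^{p/k}=|x|^{-p}$ outside $\B_\rho$. Removing the integral over $\B_R(a)\setminus\B_\rho$ from both ends of \eqref{eq:chain} gives \eqref{eq:jacobian}. If equality holds there, then $a=0$ and $R=\rho$, and the middle inequality of \eqref{eq:chain} is the remaining assertion.
\end{proof}

\section{A lemma on random subspaces}\label{sec:average}

From now on $1\leq p<n$ and $k:=\lfloor p\rfloor$. We write $\E$ for the average over $V\in\gr_{k+1}(\R^n)$ with respect to the $O(n)$-invariant probability measure. The number $\kappa:=\E\,|\pi_V\vartheta|^{-p}$ is the same for all unit vectors $\vartheta$, so
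\begin{equation}\label{eq:kappa}
\kappa\int_{\B^n}|x|^{-p}\,\dd x=\E\int_{\B^n}|\pi_Vx|^{-p}\,\dd x.
\end{equation}
The integral on the right does not depend on $V$, and it is finite because $p<k+1$. Hence $0<\kappa<\infty$. The value of $\kappa$ will play no role.

Given a unit vector $\vartheta$ and an $n\times n$ matrix $A$, define for $\pi_V\vartheta\neq0$
\[
\jac_V(\vartheta,A):=\frac{|A^\top h_1\wedge\dots\wedge A^\top h_k|}{|\pi_V\vartheta|^k},
\]
where $h_1,\dots,h_k$ is any orthonormal basis of the $k$-plane $V\cap\vartheta^\perp$.

\begin{lemma}\label{lem:average}
If $A^\top\vartheta=0$, then $\E\big[\jac_V(\vartheta,A)^{p/k}\big]\leq\kappa\,(n-1)^{-p/2}|A|^p$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $\vartheta^\perp$ made of eigenvectors of $AA^\top$. The eigenvalues $\lambda_i\geq0$ have sum $|A|^2$. For $I\subset\{1,\dots,n-1\}$ with $\#I=k$, let $m_I(V)$ be the square of the minor $\det(e_i\cdot h_l)_{i\in I,\,1\leq l\leq k}$. By the Cauchy--Binet formula,
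\[
G(V):=|A^\top h_1\wedge\dots\wedge A^\top h_k|^2=\sum_Im_I(V)\prod_{i\in I}\lambda_i,\qquad\sum_Im_I(V)=1.
\]
Let $\E'$ denote the average over $V$ with the probability density $\kappa^{-1}|\pi_V\vartheta|^{-p}$. It is invariant under the isometries that fix $\vartheta$ and permute the $e_i$. So all the $m_I$ have the same mean $\binom{n-1}{k}^{-1}$, and
\[
\E'[G]=\binom{n-1}{k}^{-1}\sum_I\prod_{i\in I}\lambda_i\leq\Big(\frac{\lambda_1+\dots+\lambda_{n-1}}{n-1}\Big)^k=\Big(\frac{|A|^2}{n-1}\Big)^k,
\]
where the inequality is Maclaurin's~\cite[Theorem~52]{HLP}. Since $p<k+1\leq2k$, Jensen's inequality gives
\[
\E\big[\jac_V(\vartheta,A)^{p/k}\big]=\kappa\,\E'\big[G^{p/(2k)}\big]\leq\kappa\,\big(\E'[G]\big)^{p/(2k)}\leq\kappa\,(n-1)^{-p/2}|A|^p.\qedhere
\]
\end{proof}

\section{Slicing}\label{sec:slicing}

Fix $u\in\anp$ and extend it by $u_0$ outside $\B^n$, so that $u\in W^{1,p}_\loc(\R^n;\sph^{n-1})$. Let $\na_{\tan}u(x):=\na u(x)\,\pi_{x^\perp}$ be its derivative along the spheres about the origin. Since $|u|=1$, both $(\na u)^\top u$ and $(\na_{\tan}u)^\top u$ vanish \emph{a.e.}

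Given $V$, write $x=y+\xi$ with $y\in V^\perp$ and $\xi\in V$, and set
\[
w_V:=\frac{\pi_Vu}{|\pi_Vu|},\qquad w_{V,y}(\xi):=w_V(y+\xi),\qquad\jj_V(y+\xi):=\jj[w_{V,y}](\xi).
\]
Here $V$ is identified with $\R^{k+1}$ by the same isometry in the domain and in the target. When $k+1=n$, the only slice is $y=0$, and integration in $y$ means evaluation there.

\begin{lemma}\label{lem:slice}
For a.e.\ $V$ and a.e.\ $y\in V^\perp$ with $|y|<1$, the map $w_{V,y}$ satisfies the hypotheses of Proposition~\ref{prop:jacobian} with $\rho=\sqrt{1-|y|^2}$. Moreover, a.e.\ in $\B^n$,
\begin{equation}\label{eq:pointwise}
|\jj_V|\leq\jac_V(u,\na u)\qquad\text{and}\qquad\Big|\jj_V\cdot\frac{\xi}{|\xi|}\Big|\leq\jac_V(u,\na_{\tan}u).
\end{equation}
\end{lemma}

\begin{proof}
By Tonelli's theorem, for every $R>0$,
\[
\E\int_{\B_R}\frac{1+|\na u|^p}{|\pi_Vu|^p}\,\dd x=\kappa\int_{\B_R}\big(1+|\na u|^p\big)\,\dd x<\infty.
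\]
So for \emph{a.e.}\ $V$ we have $\pi_Vu\neq0$ \emph{a.e.}\ and $|\na u|/|\pi_Vu|\in L^p_\loc$. The latter function dominates the gradients of the maps $\pi_Vu/(|\pi_Vu|^2+\varepsilon)^{1/2}$. Letting $\varepsilon\searrow0$, we find that $w_V\in W^{1,p}_\loc(\R^n)$, with
\begin{equation}\label{eq:gradient}
\na w_V=\frac{\pi_H\na u}{|\pi_Vu|},\qquad H:=V\cap w_V^\perp=V\cap u^\perp.
\end{equation}
By Fubini's theorem, $w_{V,y}\in W^{1,p}_\loc(V)$ for \emph{a.e.}\ $y$, and its derivatives are those of $w_V$ along $V$. If $|\xi|>\rho$, then $u=x/|x|$, so $w_{V,y}(\xi)=\xi/|\xi|$.

Let $(\nu,\tau_1,\dots,\tau_k)$ be an orthonormal basis of $V$, and let $h_1,\dots,h_k$ be one of $H$. Compute the determinant in \eqref{eq:cramer} in the basis $(w_V,h_1,\dots,h_k)$. By \eqref{eq:gradient} and the Cauchy--Schwarz inequality for $k$-vectors,
\[
|\jj_V\cdot\nu|=\frac{\big|\det\big(h_i\cdot(\na u)\tau_l\big)_{i,l}\big|}{|\pi_Vu|^k}\leq\jac_V(u,\na u).
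\]
This proves the first bound in \eqref{eq:pointwise}, and shows that the left-hand sides there are measurable in $(x,V)$. If $\nu=\xi/|\xi|$, then each $\tau_l$ is orthogonal to both $\xi$ and $y$, hence to $x$. So $(\na u)\tau_l=(\na_{\tan}u)\tau_l$, and the second bound follows in the same way.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We can now prove Theorem~\ref{thm:main}.

\subsection{Minimality}
Apply Proposition~\ref{prop:jacobian} to each slice $w_{V,y}$, integrate over $|y|<1$, and average over $V$. Since $\xi=\pi_Vx$, this gives
\begin{equation}\label{eq:lower}
\E\int_{\B^n}|\pi_Vx|^{-p}\,\dd x\leq\E\int_{\B^n}|\jj_V|^{p/k}\,\dd x.
\end{equation}
By \eqref{eq:kappa} and \eqref{eq:hedgehog}, the left-hand side equals $\kappa(n-1)^{-p/2}\ep[u_0]$. By the first bound in \eqref{eq:pointwise} and Lemma~\ref{lem:average}, the right-hand side is at most $\kappa(n-1)^{-p/2}\ep[u]$. Hence $\ep[u]\geq\ep[u_0]$.

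\subsection{Uniqueness}
Suppose that $\ep[u]=\ep[u_0]$. Then equality holds in \eqref{eq:lower}, and hence in \eqref{eq:jacobian} for almost every slice. By the last assertion of Proposition~\ref{prop:jacobian}, inequality \eqref{eq:lower} remains true with $|\jj_V\cdot\xi/|\xi||$ in place of $|\jj_V|$. Repeating the argument above with the second bound in \eqref{eq:pointwise}, we obtain
\[
\int_{\B^n}|\na_{\tan}u|^p\,\dd x\geq\ep[u_0]=\int_{\B^n}|\na u|^p\,\dd x.
\]
But $|\na u|^2=|\na_{\tan}u|^2+|\p_ru|^2$, so the radial derivative $\p_ru$ vanishes \emph{a.e.}\ in $\B^n$. It also vanishes outside $\B^n$, where $u=u_0$. Thus $u$ is constant along almost every ray from the origin, and $u=u_0$ \emph{a.e.} \qed

\end{document}
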